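\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=440pt,top=3.4cm,bottom=3.4cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ker}{\mathcal{N}}
\newcommand{\Ran}{\mathcal{R}}
\newcommand{\Heat}{\mathcal{H}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\Re}{\mathrm{Re}\,}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\herm}{{\mathsf{H}}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\amin}{a_{\mathrm{min}}}
\newcommand{\amax}{a_{\mathrm{max}}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}[assumption]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[assumption]{Theorem}
\newtheorem{lemma}[assumption]{Lemma}

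\begin{document}

\title[Fredholm properties of localized rotating waves]{Fredholm Properties of
Localized Rotating Waves:\\ A Short Proof in the Laboratory Frame}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the linearization
\[
  \L v(x)=A\triangle v(x)+\langle Sx,\nabla v(x)\rangle+Df(v_\star(x))v(x),
  \quad x\in\R^d,
\]
of a parabolic system at a localized rotating wave. Beyn and Otten showed that
$\lambda I-\L$ is Fredholm of index $0$ in $L^p$ when $\lambda$ lies to the right
of the spectrum of the limit matrix $Df(v_\infty)$, and that solvability is decided
by the kernel of the formal adjoint. We give a short, self-contained proof. In the
laboratory frame the far-field equation has constant coefficients, and one
convolution in space-time yields existence, uniqueness, the domain and the adjoint.
Semigroups, cores and energy estimates are not needed. The $L^p$- and
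$L^q$-dissipativity conditions of the original theorem drop out, so that the result
holds for all $1<p<\infty$. As an application we recover the inclusion of the
dispersion set in the essential spectrum.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with reaction-diffusion systems
\begin{equation}\label{equ:rds}
  u_t(x,t)=A\triangle u(x,t)+f(u(x,t)),\quad x\in\R^d,\ d\geqslant2,
\end{equation}
with diffusion matrix $A\in\R^{m,m}$ and nonlinearity $f:\R^m\to\R^m$. A
\emph{rotating wave} is a solution $u_\star(x,t)=v_\star(e^{-tS}x)$ with a
skew-symmetric matrix $S\in\R^{d,d}$. It is \emph{localized} if its profile
$v_\star$ approaches a constant $v_\infty\in\R^m$ at infinity. Passing from the
\emph{laboratory frame} of \eqref{equ:rds} to the co-rotating coordinates
$e^{-tS}x$ makes the wave stationary:
\begin{equation}\label{equ:wave}
  \L_0v_\star+f(v_\star)=0,\qquad
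  \L_0v:=A\triangle v+\langle Sx,\nabla v\rangle,\qquad
  \langle Sx,\nabla v\rangle:=\sum_{i,j=1}^dS_{ij}x_j\partial_iv.
\end{equation}
Its stability is governed by the linearization
\begin{equation}\label{equ:lin}
  [\L v](x):=[\L_0v](x)+Df(v_\star(x))v(x).
\end{equation}

The main theorem of Beyn and Otten \cite[Thm.~2.8]{BO} establishes the Fredholm
property of $\lambda I-\L$ in $L^p$, together with the Fredholm alternative. The
obstacle is the unbounded drift in the Ornstein-Uhlenbeck operator $\L_0$. In
\cite{BO} it is overcome with the help of three earlier papers
\cite{BOdecay,OttenRes,OttenId}.

Our aim is to prove the theorem directly. The drift is created by the change of
frame, so we undo that change. A stationary solution of the far-field equation then
becomes a solution, for all $t\in\R$, of a damped heat equation with constant
coefficients. The symbol of this equation is invertible everywhere and its
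fundamental solution is integrable over space-time. Section~\ref{sec:fred} derives
the theorem from these two facts.

\section{Assumptions and main results}

\subsection{Assumptions}
We write $L^p=L^p(\R^d,\C^m)$, and likewise for Sobolev spaces. Vectors carry the
Euclidean norm and matrices the induced norm. For $1<p<\infty$ and
$q=\frac{p}{p-1}$, adjoints and annihilators refer to the pairing
$\langle\psi,v\rangle_{q,p}=\int_{\R^d}\psi^\herm v\,dx$. Kernel and range are
denoted by $\Ker$ and $\Ran$.

\begin{assumption}\label{ass}
The data $A$, $S$, $f$ and $v_\infty$ satisfy
\begin{flalign}
  &\Re\sigma(A)>0,\tag{H1}\label{H1}&\\
  &S^\top=-S,\tag{H2}\label{H2}&\\
  &f\in C^1(\R^m,\R^m),\tag{H3}\label{H3}&\\
  &A=Y\diag(\alpha_j)Y^{-1},\quad Df(v_\infty)=Y\diag(\mu_j)Y^{-1}
   \quad\text{for some invertible }Y\in\C^{m,m}.\tag{H4}\label{H4}&
\end{flalign}
\end{assumption}

Conditions \eqref{H2}--\eqref{H4} are among the hypotheses of
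\cite[Thm.~2.8]{BO}, where $f\in C^2$. In place of \eqref{H1}, that theorem assumes
the \emph{$L^p$-dissipativity condition}
\begin{equation}\label{equ:diss}
  |z|^2\Re(w^\herm Aw)+(p-2)\Re(w^\herm z)\Re(z^\herm Aw)
  \geqslant\gamma_A|z|^2|w|^2\quad\forall\,z,w\in\C^m
\end{equation}
with some $\gamma_A>0$, and for its second part also the analogous condition on
$(A^\herm,q)$. Taking an eigenvector $w$ and $z=iw$ shows that \eqref{equ:diss}
implies \eqref{H1}.

We keep the constants of \cite{BO}:
\begin{gather*}
  \amin=\min_j|\alpha_j|,\quad \amax=\max_j|\alpha_j|,\quad
  a_0=\min_j\Re\alpha_j,\quad
  a_1=\Big(\frac{\amax^2}{\amin a_0}\Big)^{d/2},\\
  \kappa=|Y||Y^{-1}|,\qquad b_0=-\max_j\Re\mu_j.
\end{gather*}
The operator $\L$ acts on
\[
  \D^p_\loc(\L_0)=\{v\in W^{2,p}_\loc\cap L^p:\L_0v\in L^p\},\qquad
  \|v\|_{\L_0}=\|\L_0v\|_{L^p}+\|v\|_{L^p}.
\]
The \emph{formal adjoints} are
\[
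  \L_0^*\psi=A^\herm\triangle\psi-\langle Sx,\nabla\psi\rangle,\qquad
  (\lambda I-\L)^*\psi=\bar\lambda\psi-\L_0^*\psi-Df(v_\star)^\herm\psi,
\]
with domain $\D^q_\loc(\L_0^*)=\{\psi\in W^{2,q}_\loc\cap L^q:\L_0^*\psi\in L^q\}$.

\subsection{Outline and main results}
Given $\gamma>0$, continuity of $Df$ provides $K_1=K_1(A,f,v_\infty,\gamma,d)>0$
such that
\begin{equation}\label{equ:K1}
  |Df(z)-Df(v_\infty)|\leqslant\frac{\gamma}{2\kappa a_1}
  \quad\text{whenever }|z-v_\infty|\leqslant K_1.
\end{equation}
We consider profiles with
\begin{equation}\label{equ:small}
  \sup_{|x|\geqslant R_0}|v_\star(x)-v_\infty|\leqslant K_1
  \quad\text{for some }R_0>0.
\end{equation}
In Section~\ref{sec:fred} we prove the following result.

\begin{theorem}[Fredholm properties of $\L$]\label{thm:main}
Let Assumption~\ref{ass} hold, let $\gamma>0$, and choose $K_1$ as in
\eqref{equ:K1}. Let $v_\star\in C(\R^d,\R^m)$ satisfy \eqref{equ:small}. Then the
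following holds for all $1<p<\infty$, $q=\frac p{p-1}$, and all $\lambda\in\C$ with
$\Re\lambda\geqslant-b_0+\gamma$.
\begin{itemize}
\item[a)] (Fredholm property). The operator
$\lambda I-\L:(\D^p_\loc(\L_0),\|\cdot\|_{\L_0})\to L^p$ is Fredholm of index $0$.
\item[b)] (Adjoint operator). The abstract adjoint of the operator $\lambda I-\L$
in $L^p$ is the formal adjoint $(\lambda I-\L)^*$ with domain $\D^q_\loc(\L_0^*)$.
\item[c)] (Fredholm alternative). The spaces $\Ker(\lambda I-\L)$ and
$\Ker((\lambda I-\L)^*)\subseteq\D^q_\loc(\L_0^*)$ have the same finite dimension.
For $g\in L^p$, the equation $(\lambda I-\L)v=g$ has a solution
$v\in\D^p_\loc(\L_0)$ if and only if
\[
  \langle\psi,g\rangle_{q,p}=0\quad\text{for all }\psi\in\Ker((\lambda I-\L)^*).
\]
In this case there is a solution with
\begin{equation}\label{equ:est}
  \|v\|_{\L_0}+\|v\|_{W^{1,p}}\leqslant C\|g\|_{L^p},
\end{equation}
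where $C$ is independent of $g$.
\end{itemize}
\end{theorem}

Parts a) and c) contain \cite[Thm.~2.8]{BO} in full. Our hypotheses are weaker:
neither dissipativity condition is imposed, $v_\star$ need not solve
\eqref{equ:wave}, and $\lambda$ need not be an eigenvalue in c). Moreover, $K_1$
depends neither on $p$ nor on the auxiliary parameter $\varepsilon$ of \cite{BO}.

The proof consists of one lemma, which inverts the far-field operator by an explicit
integral operator $G$, and of the Riesz-Schauder theorem applied to
$(\lambda I-\L)G$. Apart from basic facts on distributions, convolutions and Banach
spaces, it uses three textbook theorems, for $1<p<\infty$.
\begin{itemize}
\item[(T1)] (Calder\'on-Zygmund, \cite[Ch.~V, \S3]{Stein}). If $u\in L^p$ and
$\triangle u\in L^p$, then $u\in W^{2,p}$.
\item[(T2)] (Rellich, \cite[Thm.~9.16]{Brezis}). Restriction to a ball $\Omega$ is
a compact map $W^{1,p}\to L^p(\Omega,\C^m)$.
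\item[(T3)] (Riesz-Schauder, \cite[Ch.~4]{Rudin}). Let $T=J-K$ with bounded
operators $J,K$ on $L^p$, where $J$ is invertible and $K$ is compact. Then
$\dim\Ker(T)=\dim\Ker(T^*)<\infty$ and $\Ran(T)=\Ker(T^*)^\perp$. In particular,
$T$ is Fredholm of index $0$. (Writing $T=(I-KJ^{-1})J$ reduces this to the usual
case $J=I$.)
\end{itemize}

Section~\ref{sec:ess} is a supplement and plays no role in the proof of
Theorem~\ref{thm:main}. Let $\pm i\sigma_1,\dots,\pm i\sigma_k$ be the nonzero
eigenvalues of $S$, and put $\langle n,\sigma\rangle=\sum_ln_l\sigma_l$. The
\emph{dispersion set} $\sigma_{\mathrm{disp}}(\L)$ consists of all $\lambda\in\C$
with
\begin{equation}\label{equ:disp}
  \det\big(\lambda I_m+\eta^2A+i\langle n,\sigma\rangle I_m-Df(v_\infty)\big)=0
  \quad\text{for some }\eta\in\R,\ n\in\Z^k.
\end{equation}
As in \cite{BO}, the \emph{essential spectrum} $\sigma_{\mathrm{ess}}(\L)$ is the
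spectrum with the isolated eigenvalues of finite multiplicity removed.

\begin{theorem}[Dispersion set and essential spectrum]\label{thm:ess}
Let Assumption~\ref{ass} hold with $f(v_\infty)=0$ and $b_0>0$, and choose $K_1$ as
in \eqref{equ:K1} with $\gamma=b_0$. If $v_\star\in C^2(\R^d,\R^m)$ satisfies
\eqref{equ:wave} and \eqref{equ:small}, then
$\sigma_{\mathrm{disp}}(\L)\subseteq\sigma_{\mathrm{ess}}(\L)$ in $L^p$ for every
$1<p<\infty$.
\end{theorem}

This contains \cite[Thm.~2.7]{BO}, whose coercivity condition on $Df(v_\infty)$
implies $b_0>0$. We do not treat the results of \cite{BO} on the point spectrum and
on the decay of eigenfunctions.

We close this section with the related literature. A revised version of \cite{BO}
appeared as \cite{BO18}; our numbering refers to \cite{BO}. The proof in \cite{BO}
starts from the Ornstein-Uhlenbeck semigroup and its generator \cite{OttenRes}. The
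generator is identified with the differential operator in \cite{OttenId}, following
Metafune \cite{Metafune}. This requires a core, a closedness theorem and an $L^p$
energy estimate, which is where \eqref{equ:diss} enters. Resolvent estimates for
perturbed operators are taken from \cite{BOdecay}, and the identification is then
repeated for the adjoint. Lemma~\ref{lem:far} replaces all of these steps.

Several ingredients of our argument are known. The operator $G$ is the resolvent
integral of \cite{OttenRes,OttenId}. Splitting the variable coefficient into a small
and a compactly supported part is taken from \cite{BO}, and the compactness argument
goes back to Beyn and Lorenz \cite{BL} for $d=p=2$. Removing a drift by a
time-dependent change of variables is a known way to obtain $L^p$-estimates. See
Metafune, Pallara and Vespri \cite{MPV} for scalar operators, and Galdi and Kyed
\cite{GK} and Eiter \cite{Eiter} for flow around a rotating body. Our contribution
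is to apply this device to distributional solutions on the whole time axis. This
gives existence and uniqueness in a single step, and leaves no generator to be
identified.

\section{Fredholm theory in $L^p(\R^d,\C^m)$}\label{sec:fred}

\subsection{The far-field equation}
Let Assumption~\ref{ass} hold and let $\Re\lambda\geqslant-b_0+\gamma$ with
$\gamma>0$. We set
\[
  B:=\lambda I_m-Df(v_\infty)=Y\diag(\beta_j)Y^{-1},\qquad P:=B-\L_0,
\]
so that $\Re\beta_j\geqslant\gamma$. Define $\Phi(t,x):=0$ for $t\leqslant0$ and,
with the principal branch of the power,
\[
  \Phi(t,x):=Y\diag\Big((4\pi\alpha_jt)^{-d/2}
  \exp\Big(-\beta_jt-\frac{|x|^2}{4\alpha_jt}\Big)\Big)Y^{-1}\quad\text{for }t>0.
\]
Note that $\Phi$ is radial in $x$. Finally, let
\begin{equation}\label{equ:G}
  [Gg](x):=\int_0^\infty\!\!\int_{\R^d}\Phi(s,x-y)\,g(e^{sS}y)\,dy\,ds.
\end{equation}

\begin{lemma}[Inverse of the far-field operator]\label{lem:far}
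Let $1\leqslant p\leqslant\infty$ in a), b), and let $1<p<\infty$ in c), d).
\begin{itemize}
\item[a)] (Bounds). The map $G:L^p\to W^{1,p}$ is bounded, and
$\|Gg\|_{L^p}\leqslant\frac{\kappa a_1}{\gamma}\|g\|_{L^p}$.
\item[b)] (Existence and uniqueness). For $v,g\in L^p$, the equation $Pv=g$ holds
in the sense of distributions if and only if $v=Gg$.
\item[c)] (Domain). The map $G:L^p\to(\D^p_\loc(\L_0),\|\cdot\|_{\L_0})$ is a
linear homeomorphism with inverse $P$.
\item[d)] (Adjoint). The adjoint $G^*$ of $G:L^p\to L^p$ maps $L^q$ bijectively
onto $\D^q_\loc(\L_0^*)$, with inverse $P^*:=B^\herm-\L_0^*$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{a)} Since $\Re(1/\alpha_j)\geqslant a_0/\amax^2$, we have for $t>0$
\[
  |\Phi(t,x)|\leqslant\kappa(4\pi\amin t)^{-d/2}
  \exp\Big(-\gamma t-\frac{a_0|x|^2}{4\amax^2t}\Big),\qquad
  \partial_i\Phi(t,x)=-\frac{x_i}{2t}A^{-1}\Phi(t,x).
\]
Integration over $x$ gives
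\begin{equation}\label{equ:L1}
  \|\Phi(t,\cdot)\|_{L^1}\leqslant\kappa a_1e^{-\gamma t},\qquad
  \|\partial_i\Phi(t,\cdot)\|_{L^1}\leqslant Ct^{-1/2}e^{-\gamma t}.
\end{equation}
Both bounds are integrable over $(0,\infty)$. The inner integral in \eqref{equ:G}
is the convolution of $\Phi(s,\cdot)$ with $g(e^{sS}\cdot)$, and rotations preserve
the $L^p$-norm. Hence a) follows from the inequalities of Young and Minkowski.

\step{b)} Consider the operator $\Heat:=\partial_t-A\triangle+B$ on $\R^{1+d}$, and
put $[Uv](t,x):=v(e^{-tS}x)$. We show that
\begin{equation}\label{equ:chain}
  Pv=g\ \overset{1}{\iff}\ \Heat Uv=Ug\ \overset{2}{\iff}\ Uv=\Phi*Ug
  \ \overset{3}{\iff}\ v=Gg,
\end{equation}
where $*$ denotes convolution on $\R^{1+d}$.

\step{1.} By the chain rule, the diffeomorphism $(t,x)\mapsto(t,e^{-tS}x)$
transforms $\Heat$ into $\partial_t+P$, also on distributions. It transforms $Uv$
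and $Ug$ into the time-independent functions $v$ and $g$. This proves the first
equivalence.

\step{2.} The symbol of $\Heat$ is $M(\tau,\xi)=i\tau I_m+|\xi|^2A+B$. Its
eigenvalues have real part at least $\gamma$, so $M^{-1}$ is smooth on $\R^{1+d}$.
If a tempered distribution $w$ solves $\Heat w=0$, then $M\widehat w=0$ and hence
$w=0$. Thus $\Heat$ is injective on tempered distributions.

Next, $\Phi\in L^1(\R^{1+d})$ by \eqref{equ:L1}. The Fourier transform of
$\Phi(t,\cdot)$ is $e^{-t(|\xi|^2A+B)}$ for $t>0$, so
\[
  \widehat\Phi(\tau,\xi)=\int_0^\infty e^{-tM(\tau,\xi)}\,dt=M(\tau,\xi)^{-1},
  \qquad\text{that is,}\qquad\Heat\Phi=\delta I_m.
\]
The functions $Uv$, $Ug$ and $|\Phi|*|Ug|$ are bounded in $L^p(\R^d)$, uniformly in
$t$. Therefore $Uv$ and $\Phi*Ug$ are tempered, and Fubini's theorem, applied after
pairing with a test function, gives $\Heat(\Phi*Ug)=Ug$. Injectivity of $\Heat$ now
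yields the second equivalence.

\step{3.} We substitute $z=e^{tS}y$ and use that $\Phi$ is radial in $x$:
\[
  [\Phi*Ug](t,x)=\int_0^\infty\!\!\int_{\R^d}\Phi(s,x-z)\,g(e^{(s-t)S}z)\,dz\,ds
  =[Gg](e^{-tS}x).
\]
So $\Phi*Ug=UGg$, and the third equivalence follows because $U$ is injective.

\step{c)} If $v\in\D^p_\loc(\L_0)$, then $\|Pv\|_{L^p}\leqslant C\|v\|_{\L_0}$, and
$v=GPv$ by b). Conversely, let $v=Gg$ with $g\in L^p$. By a) and b), we have
$v\in W^{1,p}$ and $\L_0v=Bv-g$, hence $\|v\|_{\L_0}\leqslant C\|g\|_{L^p}$.
Moreover,
\[
  \triangle v=A^{-1}\big(\L_0v-\langle Sx,\nabla v\rangle\big)\in L^p_\loc.
\]
Thus $\triangle(\chi v)\in L^p$ for every $\chi\in C_c^\infty(\R^d)$, and (T1)
shows $v\in W^{2,p}_\loc$.

\step{d)} In the integral $\langle\psi,Gg\rangle_{q,p}$, replace $(x,y)$ by
$(e^{-sS}y,e^{-sS}x)$. This leaves $\Phi(s,x-y)$ unchanged, and Fubini's theorem
gives
\[
  [G^*\psi](x)=\int_0^\infty\!\!\int_{\R^d}
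  \Phi(s,x-y)^\herm\,\psi(e^{-sS}y)\,dy\,ds.
\]
This is \eqref{equ:G} for the data $(A^\herm,B^\herm,-S)$. These matrices have all
the properties of $(A,B,S)$ used above, with $(Y^{-1})^\herm$ in place of $Y$.
Hence d) is statement c) for these data and the exponent $q$.
\end{proof}

\subsection{The linearized operator and its adjoint}
Put $Q(x):=Df(v_\star(x))-Df(v_\infty)$. This function is bounded, since $v_\star$
is continuous and satisfies \eqref{equ:small}. We have
\[
  \lambda I-\L=P-Q,\qquad(\lambda I-\L)^*=P^*-Q^\herm.
\]

\begin{proof}[Proof (of Theorem~\ref{thm:main})]
\textbf{a)} Write $Q=Q_{\mathrm c}+Q_{\mathrm s}$, where $Q_{\mathrm c}=Q$ for
$|x|<R_0$ and $Q_{\mathrm c}=0$ elsewhere. On $L^p$ consider the bounded operator
\[
  T:=(\lambda I-\L)G=I-QG=(I-Q_{\mathrm s}G)-Q_{\mathrm c}G.
\]
By \eqref{equ:K1}, \eqref{equ:small} and Lemma~\ref{lem:far}a), we have
$\|Q_{\mathrm s}G\|\leqslant\frac12$, so $I-Q_{\mathrm s}G$ is invertible. By
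Lemma~\ref{lem:far}a) and (T2), $Q_{\mathrm c}G$ is compact. Hence (T3) applies to
$T$. Since $G$ is a homeomorphism onto $\D^p_\loc(\L_0)$, the operator
$\lambda I-\L=TG^{-1}$ is Fredholm of index $0$.

\step{b)} Let $\psi,\phi\in L^q$. We write $v=Gh$ with $h\in L^p$, and use
$T^*=I-G^*Q^\herm$ and Lemma~\ref{lem:far}d):
\begin{align*}
  &\langle\psi,(\lambda I-\L)v\rangle_{q,p}=\langle\phi,v\rangle_{q,p}
   \quad\forall\,v\in\D^p_\loc(\L_0)\\
  &\qquad\iff\ T^*\psi=G^*\phi\ \iff\ \psi=G^*(\phi+Q^\herm\psi)\\
  &\qquad\iff\ \psi\in\D^q_\loc(\L_0^*)\ \text{ and }\ (P^*-Q^\herm)\psi=\phi.
\end{align*}

\step{c)} The factorization in a) and the case $\phi=0$ in b) give
\[
  \Ker(\lambda I-\L)=G\,\Ker(T),\qquad\Ran(\lambda I-\L)=\Ran(T),\qquad
  \Ker((\lambda I-\L)^*)=\Ker(T^*).
\]
The equality of dimensions and the solvability condition therefore follow from
(T3). As $\Ran(T)$ is closed, the open mapping theorem provides, for each
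$g\in\Ran(T)$, some $h\in L^p$ with $Th=g$ and $\|h\|_{L^p}\leqslant C\|g\|_{L^p}$.
Then $v=Gh$ solves $(\lambda I-\L)v=g$, and it satisfies \eqref{equ:est} by
Lemma~\ref{lem:far}a),~c).
\end{proof}

\begin{remark}
a) (General coefficients). The proof applies to complex simultaneously
diagonalizable matrices $A,B$ with $\Re\sigma(A)>0$ and
$\Re\sigma(B)\geqslant\gamma$, and to every $Q\in L^\infty(\R^d,\C^{m,m})$ with
$\operatorname{ess\,sup}_{|x|\geqslant R_0}|Q(x)|<\gamma/(\kappa a_1)$. It
therefore also covers \cite[Thm.~4.2]{BO}, whose threshold is at most
$\varepsilon\gamma/(2\kappa a_1)$ with $0<\varepsilon<1$.

b) (Ginzburg-Landau equation). For the spinning solitons of \cite[Sec.~6]{BO},
condition \eqref{equ:diss} requires $4/(2+\sqrt2)<p<4/(2-\sqrt2)$.
Theorem~\ref{thm:main} has no such restriction.
\end{remark}

\section{Dispersion relation and essential spectrum}\label{sec:ess}

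The case $p=\infty$ of Lemma~\ref{lem:far} shows that the profile converges at
infinity. After that we construct approximate eigenfunctions, as in
\cite[Sec.~3]{BO}. Using one radial phase and a dilated cut-off avoids the
computations in polar coordinates.

\begin{proof}[Proof (of Theorem~\ref{thm:ess})]
\textbf{1. Convergence of the profile.} Form $P$ and $G$ with $\lambda=0$ and
$\gamma=b_0$. By \eqref{equ:wave}, the bounded function $w=v_\star-v_\infty$ solves
$Pw=h$, where
\[
  h:=f(v_\star)-Df(v_\infty)w
    =\int_0^1\big(Df(v_\infty+sw)-Df(v_\infty)\big)w\,ds.
\]
The function $h$ is bounded and continuous, and
$|h(x)|\leqslant\frac{b_0}{2\kappa a_1}|w(x)|$ for $|x|\geqslant R_0$.
Lemma~\ref{lem:far}b) gives $w=Gh$. Both sides are continuous, so for every $x$
\[
  |w(x)|\leqslant\int_0^\infty\!\!\int_{\R^d}|\Phi(s,y)|
  \sup_{|z|\geqslant|x|-|y|}|h(z)|\,dy\,ds.
\]
Dominated convergence and \eqref{equ:L1} yield
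\[
  \limsup_{|x|\to\infty}|w(x)|
  \leqslant\frac{\kappa a_1}{b_0}\limsup_{|x|\to\infty}|h(x)|
  \leqslant\frac12\limsup_{|x|\to\infty}|w(x)|.
\]
Hence $w(x)\to0$, and so $Q(x)\to0$, as $|x|\to\infty$.

\step{2. Approximate eigenfunctions.} Let $\lambda,\eta,n$ satisfy
\eqref{equ:disp}, and let $z\in\C^m$ be a unit vector in the kernel of that matrix.
If $S^\top\zeta=\nu\zeta$, then
$\langle Sx,\nabla(\zeta^\top x)\rangle=\nu\,\zeta^\top x$. All numbers
$\pm i\sigma_l$ are eigenvalues of $S^\top$. A suitable product of such linear
forms is therefore a polynomial $\Pi\neq0$ with
$\langle Sx,\nabla\Pi\rangle=-i\langle n,\sigma\rangle\Pi$. Choose
$0\neq\chi\in C_c^\infty((1,2))$ and set
\[
  \varphi(x):=\chi(|x|)\Pi(x),\qquad
  v_R(x):=R^{-d/p}\varphi(x/R)\,e^{i\eta|x|}z,\quad R\geqslant1.
\]
Then $v_R$ is smooth and supported in $R\leqslant|x|\leqslant2R$, and
$\|v_R\|_{L^p}=\|\varphi\|_{L^p}>0$. The drift annihilates radial functions and
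commutes with dilations, so
$\langle Sx,\nabla v_R\rangle=-i\langle n,\sigma\rangle v_R$. The product rule and
the identity
\[
  \triangle e^{i\eta|x|}=\Big(-\eta^2+\frac{i\eta(d-1)}{|x|}\Big)e^{i\eta|x|}
\]
give $\|\triangle v_R+\eta^2v_R\|_{L^p}\leqslant C/R$. By the choice of $z$ and by
step 1,
\[
  (\lambda I-\L)v_R=-A(\triangle v_R+\eta^2v_R)-Qv_R\to0
  \quad\text{in }L^p\text{ as }R\to\infty.
\]
Thus $\sigma_{\mathrm{disp}}(\L)\subseteq\sigma(\L)$. By \eqref{H4}, the dispersion
set is the union of the half-lines
$\{\mu_j-i\langle n,\sigma\rangle-\eta^2\alpha_j:\eta\in\R\}$. None of its points
is isolated in $\sigma(\L)$, so it lies in $\sigma_{\mathrm{ess}}(\L)$.
\end{proof}

\end{document}
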